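\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of non-uniqueness for the anisotropic Calder\'on problem with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Daud\'e, Kamran and Nicoleau: on the cylinder $[0,1]\times T^{n-1}$, $n\geq 3$, there is a metric, smooth away from one end and H\"older continuous up to it, whose partial Dirichlet-to-Neumann map at that end is shared by infinitely many non-isometric conformal metrics. The original proof quotes a strengthened form of Miller's counterexample to unique continuation. We replace this input by one formula for a solution and one formula for the coefficients of its equation. The solution is a convex combination of two cosines multiplied by a single exponential, and the equation reduces to $\cos 2x+2\sin^2x=1$. The same metric serves for all H\"older exponents $\rho<1$.

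\vspace{0.5cm}

\noindent \textit{Keywords}. Anisotropic Calder\'on problem, partial data, H\"older metrics, unique continuation.

\noindent \textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 35B60, 58J32.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Calder\'on problem with partial data in a conformal class}

The anisotropic Calder\'on problem asks whether a Riemannian metric is determined, up to isometry, by the boundary values and normal derivatives of its harmonic functions. Physically, the metric describes a conducting body, and the data are voltages and currents on its surface. Here both are measured on the same open part of the boundary. Daud\'e, Kamran and Nicoleau \cite{DKN} showed that in dimension $n\geq3$ the answer can then be negative for H\"older continuous metrics, even if they are smooth in the interior and conformal to each other.

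Nearly all the difficulty of their theorem lies in a result which they quote, Miller's counterexample to unique continuation \cite{Mil}. The purpose of this paper is to prove the theorem from scratch by a simpler construction. Beyond calculus, we use only the standard variational description of the Dirichlet-to-Neumann (DN) map, which we now recall.

Let $M$ be a smooth compact connected manifold with boundary, of dimension $n\geq 3$. Let $g$ be a continuous Riemannian metric on $M$, and let $\Gamma\subset\partial M$ be open and non-empty. All functions are real-valued, and smooth on $M$ means smooth up to the boundary. For $\psi,\phi\in H^{1/2}(\partial M)$ supported in $\Gamma$, the partial DN map is given by
$$
 \langle \Lambda_{g,\Gamma}\psi\,|\,\phi\rangle=\int_M\langle dv_\psi,dv_\phi\rangle_g\,dVol_g,
$$
where $v_\psi\in H^1(M)$ is the weak solution of $\Delta_g v=0$ with trace $\psi$. This form is symmetric and continuous in the $H^{1/2}$ norm. By polarization and density, it is determined by its values for $\phi=\psi\in C_0^\infty(\Gamma)$. For such $\psi$, Dirichlet's principle and the density of test functions in $H_0^1(M)$ give
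\begin{equation}\label{Dirichlet}
 \langle \Lambda_{g,\Gamma}\psi\,|\,\psi\rangle
 =\inf\Big\{\int_M|dv|_g^2\,dVol_g\ :\ v\in C^\infty(M),\ v_{|\partial M}=\psi\Big\}.
\end{equation}

The link with unique continuation is the following observation, which is \cite[Proposition 1.2]{DKN}. We prove it with the same pointwise identity as in that paper, using (\ref{Dirichlet}) to shorten the argument.

\begin{prop}\label{Gauge}
Let $h\in C^\infty(M)$ be positive and equal to $1$ on $\Gamma$. Suppose that
\begin{equation}\label{Weak}
 \int_M\langle dh,df\rangle_g\,dVol_g=0
\end{equation}
for every $f\in C^\infty(M)$ whose trace is supported in $\Gamma$. Then $c=h^{1/(n-2)}$ satisfies $\Lambda_{c^4g,\Gamma}=\Lambda_{g,\Gamma}$.
\end{prop}

\begin{proof}
Let $v\in C^\infty(M)$ have trace $\psi\in C_0^\infty(\Gamma)$. We integrate the identity $|d(hv)|_g^2=h^2|dv|_g^2+\langle dh,d(hv^2)\rangle_g$ and apply (\ref{Weak}) to $f=hv^2$. Since $h^2=c^{2n-4}$, this gives
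$$
 \int_M|d(hv)|_g^2\,dVol_g=\int_M h^2|dv|_g^2\,dVol_g=\int_M|dv|_{c^4g}^2\,dVol_{c^4g}.
$$
The map $v\mapsto hv$ is a bijection of the set of smooth functions with trace $\psi$. Hence the infimum (\ref{Dirichlet}) is the same for $g$ and for $c^4g$.
\end{proof}

The hypotheses say that $h-1$ is harmonic and has zero Cauchy data on $\Gamma$. The real task is to find a metric for which such a function need not vanish.

\subsection{Statement of the theorem}

We write $T^m=(\R/2\pi\Z)^m$, and from now on
$$
 M=[0,1]\times T^{n-1},\qquad \Gamma_0=\{0\}\times T^{n-1},\qquad \Gamma_1=\{1\}\times T^{n-1}.
$$
We prove \cite[Theorem 1.1]{DKN} in the following form.

\begin{thm}\label{Main}
For every $n\geq3$ there is a Riemannian metric $g$ on $M$, smooth on $M\setminus\Gamma_1$ and of class $C^{0,\rho}(M)$ for every $\rho\in(0,1)$, and there are positive functions $c_\epsilon\in C^\infty(M)$, $0\leq\epsilon<1$, with $c_0=1$, such that
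\begin{equation}\label{Equal}
 \Lambda_{c_\epsilon^4g,\Gamma_1}=\Lambda_{g,\Gamma_1}\qquad\text{for all }\epsilon\in[0,1).
\end{equation}
The volume of $(M,c_\epsilon^4g)$ is strictly increasing in $\epsilon$. In particular, these metrics are pairwise non-isometric, and $c_\epsilon\not\equiv1$ for $\epsilon>0$.
\end{thm}

Here is the idea of the proof. We take $h=1+\epsilon u$, where
$$
 u=e^{-\varphi(t)}\big((1-a(t))\cos kx+a(t)\cos \ell y\big),\qquad \varphi'=k .
$$
As $t\to1$, the weight $a$ travels back and forth between $0$ and $1$. While it rests at one of these values, one cosine is absent, and we can raise the frequency of that cosine. Thus $k$ and $\ell$ tend to infinity, and they do so fast enough for $u$ to vanish to infinite order at $t=1$. The derivative $\partial_t^2u$ is a combination of $u$ and $\cos\ell y-\cos kx$. A trigonometric identity expresses both as divergence form operators in $(x,y)$ applied to $u$, so the coefficients of the equation can be read off.

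\subsection{A brief account of earlier work}

For real-analytic metrics, uniqueness in the Calder\'on problem goes back to \cite{LeU,LaU}. For metrics which are smooth up to the boundary, uniqueness from one boundary patch has recently been announced in \cite{OAI}. Unique continuation holds for Lipschitz coefficients \cite{GL}, and Jeznach \cite{Jez} has extended it to log-Lipschitz coefficients. So the mechanism of Proposition \ref{Gauge} needs rough metrics.

The first counterexample to unique continuation with H\"older coefficients is due to Pli\'s \cite{Pli}, and the first in divergence form to Miller \cite{Mil}. Miller's theorem has exponent $1/6$. To reach an arbitrary fixed $\rho<1$, the authors of \cite{DKN} appeal to a modification indicated in Miller's remarks. Mandache \cite{Man} obtained all exponents at once, and more generally moduli of continuity which violate the Osgood condition. Filonov \cite{Fil} constructed a compactly supported eigenfunction for an operator with H\"older coefficients.

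The simplest version of these constructions known to us, and the closest to ours, is the account of Krymskii, Logunov and Pagano \cite[Section 2]{KLP}. They pass from $e^{-kt}\cos kx$ to $e^{-\ell t}\cos\ell y$ by switching on the second mode and then switching off the first, each in a time $\delta$. The two modes stay comparable because of the constraint $\ell-k\leq C/\delta$. As they show, this scheme gives the exponents $\rho<1/2$ and no others.

Several of our ingredients come from these works. Alternating between the two directions with increasing frequencies, and compensating by a diagonal coefficient which depends on $t$ alone, are ideas of Pli\'s and Miller. Absorbing the cutoff errors into an oscillating symmetric matrix is Miller's device, also used in \cite{Man,Fil,KLP}, and Lemma \ref{Exchange} below is a variant of it which treats the two modes symmetrically. The H\"older bound is obtained by interpolation, as in \cite{KLP}. The passage from the equation to the metric, the conformal factors and the use of the volume are taken from \cite{DKN}.

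What we add is the choice of \emph{one exponential factor for both modes, with weights summing to one}. Switching one mode on and the other off is then a single operation. There is no ratio of exponentials to control, there are no amplitudes to match from one step to the next, and the constraint $\ell-k\leq C/\delta$ disappears. This is why two explicit formulas reach every $\rho<1$. We do not recover Mandache's sharp moduli, nor the smoothness across $t=1$ of the oscillating part of Miller's coefficients. Neither is part of Theorem \ref{Main}, and none of the results mentioned in this subsection is used below.

\section{The counterexamples}

In this section $\nabla$ and $\dv$ act only in the variables $(x,y)$, primes denote derivatives in $t$, and matrices are measured in the operator norm.

\subsection{An identity exchanging two modes}

For $a\in\R$, consider the symmetric matrices
$$
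 S(x,y)=\begin{pmatrix}1+\cos x\cos y&2\sin x\sin y\\ 2\sin x\sin y&1+\cos x\cos y\end{pmatrix},
$$
$$
 N(a,x,y)=\diag(2,-2)+(2a-1)\,S(x,y).
$$

\begin{lemma}\label{Exchange}
The function $w=(1-a)\cos x+a\cos y$ satisfies
$$
 \dv(\nabla w)=-w,\qquad \dv(N\nabla w)=\cos y-\cos x .
$$
\end{lemma}

\begin{proof}
The first identity is clear. For the second, we compute
\begin{align*}
 -\dv(S\nabla\cos x)&=\partial_x(\sin x+\sin x\cos x\cos y)+\partial_y(2\sin^2x\sin y)\\
 &=\cos x+(\cos2x+2\sin^2x)\cos y=\cos x+\cos y .
\end{align*}
By symmetry, $-\dv(S\nabla\cos y)$ has the same value, and hence so does $-\dv(S\nabla w)$. Therefore
$$
 \dv(N\nabla w)=-2(1-a)\cos x+2a\cos y-(2a-1)(\cos x+\cos y),
$$
which equals $\cos y-\cos x$.
\end{proof}

\subsection{An explicit counterexample to unique continuation}

\begin{thm}\label{UCP}
On $[0,1]\times T^2$ there are a function $u\not\equiv0$ and a field $B$ of symmetric $2\times2$ matrices, both smooth for $t<1$, with the following properties.
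\begin{enumerate}
\item $\partial_t^2u+\dv(B\nabla u)=0$ for $t<1$.
\item $|u|\leq1$, $u$ is smooth up to $t=1$, and it vanishes there with all its derivatives.
\item $|B-I|\leq\frac12$, and $B\in C^{0,\rho}([0,1]\times T^2)$ for every $\rho\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{The construction.} For integers $j\geq2$, put
$$
 \delta_j=\frac1{j\log^2j},\qquad \lambda_j=\lfloor j^{\log j}\rfloor,\qquad \eta_j=\frac{\lambda_{j+1}}{\lambda_j}-1 .
$$
The lengths $\delta_j$ are summable, and the frequencies $\lambda_j$ grow faster than any power of $j$. Since $\log\lambda_j=\log^2j+O(1/j)$, we have $0\leq\eta_j=O(j^{-1}\log j)$. Consequently, for each $\rho\in[0,1)$,
\begin{equation}\label{Mu}
 \mu_j(\rho):=\eta_j\,\delta_j^{-\rho}+\lambda_j^{\rho-1}\delta_j^{-1}\longrightarrow0\qquad\text{as }j\to\infty .
\end{equation}
Let $t_j=1-4\sum_{i\geq j}\delta_i$. Choose $J$ so large that $t_J>0$ and
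\begin{equation}\label{Large}
 \eta_j\leq1,\qquad \delta_j^{-1}\leq\lambda_j^{1/2}\qquad\text{for }j\geq J .
\end{equation}
We shall enlarge $J$ once more. The constants below depend neither on $j$ nor on $J$.

Fix a smooth function $\theta:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. For $t\leq t_J$, set $a=0$ and $k=\ell=\lambda_J$. For $t=t_j+s\delta_j$, with $j\geq J$ and $0\leq s\leq4$, set
\begin{align*}
 \ell(t)&=\lambda_j\big(1+\eta_j\theta(s)\big),\\
 k(t)&=\lambda_j\big(1+\eta_j\theta(s-2)\big),\\
 a(t)&=\theta(s-1)-\theta(s-3).
\end{align*}
These functions are smooth on $[0,1)$. Only one of them moves on each quarter of $[t_j,t_{j+1}]$:
$$
\begin{array}{c|cccc}
 s&[0,1]&[1,2]&[2,3]&[3,4]\\ \hline
 \ell&\lambda_j\to\lambda_{j+1}&\lambda_{j+1}&\lambda_{j+1}&\lambda_{j+1}\\
 k&\lambda_j&\lambda_j&\lambda_j\to\lambda_{j+1}&\lambda_{j+1}\\
 a&0&0\to1&1&1\to0
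\end{array}
$$
With $\varphi(t)=\int_0^tk(\tau)\,d\tau$ and $K=\diag(k,\ell)$, define for $t<1$
\begin{align}
 u&=e^{-\varphi}\big((1-a)\cos kx+a\cos\ell y\big),\label{Defu}\\
 B&=K^{-1}\Big((k^2-k')\,I+(2ka'-a'')\,N(a,kx,\ell y)\Big)K^{-1}.\label{DefB}
\end{align}
At $t=1$, put $u=0$ and $B=I$. Clearly $u$ and $B$ are smooth on $[0,1)\times\R^2$, $B$ is symmetric, $|u|\leq1$, and $u(0,x,y)=\cos\lambda_Jx\not\equiv0$.

On a quarter where $\ell$ moves we have $a\equiv0$, so the terms containing $\ell y$ are absent from both formulas. On a quarter where $k$ moves we have $a\equiv1$, so the terms containing $kx$ are absent. Thus \emph{on each quarter, every sine or cosine which is present has a constant integer frequency}. It follows that $u$ and $B$ are $2\pi$-periodic in $x$ and $y$, and that derivatives in $t$ never fall on the sines and cosines.

\medskip\noindent
\textbf{1. The equation.} By the last observation,
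$$
 \partial_t^2u=(k^2-k')\,u-(2ka'-a'')\,e^{-\varphi}(\cos\ell y-\cos kx).
$$
For fixed $t$, Lemma \ref{Exchange} in the variables $(kx,\ell y)$ gives
\begin{align*}
 \dv(K^{-2}\nabla u)&=-u,\\
 \dv\big(K^{-1}N(a,kx,\ell y)K^{-1}\nabla u\big)&=e^{-\varphi}(\cos\ell y-\cos kx).
\end{align*}
Hence $\dv(B\nabla u)=-\partial_t^2u$.

\medskip\noindent
\textbf{2. The decay of $u$.} On the slab $Q_j=[t_j,t_{j+1}]\times T^2$ we have, for $m\geq1$,
\begin{equation}\label{Bounds}
 \lambda_j\leq k,\ell\leq2\lambda_j,\quad |a^{(m)}|\leq C_m\delta_j^{-m},\quad |k^{(m)}|+|\ell^{(m)}|\leq C_m\eta_j\lambda_j\delta_j^{-m}.
\end{equation}
By (\ref{Large}), the derivatives of order $m$ of $a$, of $\varphi$ and of the cosines present in (\ref{Defu}) are therefore $O(\lambda_j^m)$. For $j>J$ we also have $\varphi\geq4\delta_{j-1}\lambda_{j-1}\geq4\lambda_{j-1}^{1/2}\geq\lambda_j^{1/2}$ on $Q_j$. So, for every multi-index $\alpha$ in $(t,x,y)$,
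$$
 \sup_{Q_j}|\partial^\alpha u|\leq C_\alpha\,\lambda_j^{|\alpha|}\exp(-\lambda_j^{1/2})\longrightarrow0 .
$$
Thus $u$ and all its derivatives tend to $0$ uniformly as $t\to1$, which proves the second property.

\medskip\noindent
\textbf{3. The regularity of $B$.} Write $B=I+P+R$, where
$$
 P=\diag\big(0,\,k^2/\ell^2-1\big),\qquad R=K^{-1}\big(-k'I+(2ka'-a'')N(a,kx,\ell y)\big)K^{-1}.
$$
Let $D$ be the differential in $(t,x,y)$. We claim that on $Q_j$
\begin{equation}\label{PR}
 |P|\leq C\eta_j,\qquad |DP|\leq\frac{C\eta_j}{\delta_j},\qquad |R|\leq\frac{C}{\lambda_j\delta_j},\qquad |DR|\leq\frac C{\delta_j}.
\end{equation}
The bounds for $P$ follow from $|k-\ell|\leq\eta_j\lambda_j$ and (\ref{Bounds}). In $R$, each factor $K^{-1}$ is $O(1/\lambda_j)$, the scalars $k'$, $ka'$ and $a''$ are $O(\lambda_j/\delta_j)$, and $N$ is $O(1)$. Differentiating any one of these factors multiplies its bound by at most $C\max(\delta_j^{-1},\lambda_j)=C\lambda_j$. This proves (\ref{PR}).

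In particular, $|B-I|\leq C\mu_j(0)$ on $Q_j$, while $B=I$ for $t\leq t_J$. By (\ref{Mu}) we can fix $J$ so that $|B-I|\leq\frac12$ everywhere.

Now let $0<\rho<1$. If $F$ is smooth on $Q_j$ and $p,q\in Q_j$ are at Euclidean distance $r$, the mean value inequality gives
$$
 |F(p)-F(q)|\leq(2\sup|F|)^{1-\rho}\,(r\sup|DF|)^\rho .
$$
Applying this to $P$ and to $R$, and using (\ref{PR}) and (\ref{Mu}), we obtain
\begin{equation}\label{Holder}
 |B(p)-B(q)|\leq C\mu_j(\rho)\,r^\rho\leq C_\rho\,r^\rho .
\end{equation}
Finally, suppose that $p$ and $q$ are at distance $r$ and lie in no common slab. Note that $B=I$ on the faces $\{t=t_j\}$ and outside the slabs. If $p$ lies in a slab, it is within distance $r$ of a face of that slab, so $|B(p)-I|\leq C_\rho r^\rho$ by (\ref{Holder}). Otherwise $B(p)=I$. The same applies to $q$, and hence $|B(p)-B(q)|\leq2C_\rho r^\rho$.
\end{proof}

\subsection{Construction of the metrics on the $n$-dimensional toroidal ring}

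We use coordinates $(t,x,y,z)$ on $M$, where $z\in T^{n-3}$ is absent if $n=3$. Let $u$ and $B$ be given by Theorem \ref{UCP}, and regard them as independent of $z$. Define
\begin{equation}\label{Metric}
 (g_{ij})=(\det B)^{\frac1{n-2}}\,\diag(1,B^{-1},I_{n-3}).
\end{equation}
Then $\sqrt{\det g}=(\det B)^{1/(n-2)}$, so that
\begin{equation}\label{Conductivity}
 \sqrt{\det g}\ (g^{ij})=\diag(1,B,I_{n-3}).
\end{equation}
Replacing $u$ by $-u$ if necessary, we assume that $\int_Mu\,dVol_g\geq0$, and we set
$$
 c_\epsilon=(1+\epsilon u)^{\frac1{n-2}},\qquad0\leq\epsilon<1 .
$$

\begin{proof}[Proof of Theorem \ref{Main}]
The matrix (\ref{Metric}) is positive definite and depends smoothly on $B$ in the compact convex set $|B-I|\leq\frac12$. So $g$ has the stated regularity. The functions $c_\epsilon$ are smooth and positive on $M$, because $u$ is smooth and $|u|\leq1$.

Let $f\in C^\infty(M)$ vanish on $\Gamma_0$, and let $M_\tau=[0,\tau]\times T^{n-1}$ with $\tau<1$. Everything is smooth on $M_\tau$. Using (\ref{Conductivity}), integration by parts and the equation for $u$, we find
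\begin{align*}
 \int_{M_\tau}\langle du,df\rangle_g\,dVol_g
 &=\int_{M_\tau}\big(\partial_tu\,\partial_tf+B\nabla u\cdot\nabla f\big)\,dt\,dx\,dy\,dz\\
 &=\int_{\{t=\tau\}}f\,\partial_tu\ dx\,dy\,dz .
\end{align*}
The last integral tends to $0$ as $\tau\to1$. Hence $h=1+\epsilon u$ satisfies (\ref{Weak}) with $\Gamma=\Gamma_1$. Since $h=1$ on $\Gamma_1$, Proposition \ref{Gauge} yields (\ref{Equal}).

The volume of $(M,c_\epsilon^4g)$ is
$$
 V(\epsilon)=\int_M(1+\epsilon u)^{\frac{2n}{n-2}}\,dVol_g .
$$
We have $V'(0)\geq0$ by the choice of the sign of $u$. We also have $V''>0$, because $\frac{2n}{n-2}>1$ and $u\not\equiv0$. Therefore $V$ is strictly increasing on $[0,1)$.
\end{proof}

\begin{rem}
These examples have the other features pointed out in \cite{DKN}. The function $c_\epsilon^{n-2}$ is harmonic for $g$, and $c_\epsilon-1$ vanishes to infinite order on $\Gamma_1$. Moreover, $g$ is not a warped product $f_1(t)^2dt^2+f_2(t)^2g_0$ with $g_0$ a metric on $T^{n-1}$, since its $dx\,dy$ coefficient vanishes at $t=0$ but not on all of $M$.
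\end{rem}

\end{document}
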